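\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\zo}{\{0,1\}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pmin}{p_{\min}}
\newcommand{\pmax}{p_{\max}}

\title{Optimal Zero-Error Compression Needs Only\\ a Constant Number of Bit Changes}
\author{Claude}
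\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that $n$ trits can be stored in $n\log_2 3+o(n)$ bits so that changing one
trit changes only $O(1)$ stored bits. Likewise, the Hamming ball of radius $pn$ has
an injection with constant Lipschitz constant into a cube of the optimal dimension
$h(p)n+o(n)$. Both guarantees hold for every input and every update. Montanari and
Mossel (2008) obtained such \emph{smooth} codes at the optimal rate for a dense set
of memoryless sources, allowing a small probability of error. Our theorem holds for
every memoryless source, and it makes no error on any of the likely strings.

The proof goes through list decoding. Parity checks of constant density cannot reach
the entropy. We prove that they do reach it, with lists of size at most $n$ for
every syndrome, once the input is extended by a short nonlinear mask.
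\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

A good compression scheme usually scrambles its input: edit one symbol, and much of
the compressed file changes. We would like to keep the file short and also keep such
edits cheap. Call an encoding $E\colon\Sigma^n\to\zo^m$ \emph{$L$-smooth} if
\[
  \dist(E(x),E(y))\le L\cdot\dist(x,y)\qquad\text{for all }x,y\in\Sigma^n,
\]
where $\dist$ is Hamming distance. Equivalently, changing one symbol changes at most
$L$ bits. Since the stored string is a function of the current input alone, the
representation is history independent in the sense of \cite{NT01}. Smoothness is easy
to achieve if we are willing to waste space.

\begin{example}[Indicator code]\label{ex:indicator}
Write an element $i\in[s]$ as the $s$-bit string whose only $1$ is in position $i$.
However $i$ changes, at most two bits change. Applied to each symbol, this gives a
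$2$-smooth injection $\Sigma^n\to\zo^{|\Sigma|n}$. \qed
\end{example}

\begin{example}[Blocks of trits]
Cut a string in $\{0,1,2\}^n$ into blocks of $b$ trits, and write each block as an
integer in binary. This takes $n\log 3+O(n/b+b)$ bits and is $O(b)$-smooth.
(Logarithms are base~$2$.) The bound on the waste is $o(n)$ only when the bound on the
smoothness tends to infinity. \qed
\end{example}

\begin{example}[Sparse syndromes]\label{ex:syndrome}
Let $A$ be a matrix over $\mathbb F_2$ with at most $L$ ones per column. Then
$x\mapsto Ax$ is $L$-smooth. Suppose the bits of $x$ are independent with mean
$p<1/2$, so that the entropy is $h(p)n$, where $h$ is the binary entropy function.
If $A$ has $\Theta(n)$ rows, then a typical row has constant weight, and its parity
is biased. Each such row wastes a constant fraction of a bit, so the rate stays above
$h(p)$. This is Gallager's bound \cite{Gal63}. \qed
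\end{example}

In each case, a constant $L$ costs $\Omega(n)$ bits. Montanari and Mossel \cite{MM08}
discovered that this is not always necessary. With nonlinear checks, they built
smooth codes of optimal rate for a dense set of memoryless sources. Their result
leaves out the remaining sources, and it concerns a random input, which the decoder
may occasionally get wrong. A data structure must handle every legal input, so the
strongest form of the problem is:

\begin{question}\label{q:main}
Can all strings of $n$ trits, or all subsets of $[n]$ of size at most $pn$, be encoded
injectively with $o(n)$ redundant bits by an $O(1)$-smooth map?
\end{question}

We answer \emph{yes}, for these sets and for the set of likely strings of any
memoryless source.

\subsection{Smooth Codes of Optimal Length}

Throughout, $\Sigma$ is an alphabet of size $q\ge2$, and $P$ is a probability
distribution on $\Sigma$ with full support. For $R\ge0$, define
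\[
  S_n(R):=\{x\in\Sigma^n : P^n(x)\ge2^{-R}\}.
\]
This set has at most $2^R$ elements, so $R$ bits is the natural target. Constants
hidden in asymptotic notation may depend on $P$.

\begin{theorem}[Main result]\label{thm:main}
For every $P$ there is a constant $L$ such that, for all sufficiently large $n$ and
all $R\ge0$, there is an $L$-smooth map $E\colon\Sigma^n\to\zo^m$ that is injective
on $S_n(R)$, with
\[
  m\le R+O(n/\log\log n).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
There are $O(1)$-smooth encodings with the following properties.
\begin{enumerate}[label=(\roman*),noitemsep]
\item For any $q$: length $n\log q+o(n)$, and injective on all of $[q]^n$.
\item For any $p\in(0,1/2]$: length $h(p)n+o(n)$, and injective on the Hamming ball
$\{x\in\zo^n:|x|\le pn\}$.
\item For any $P$: length $H(P)n+o(n)$, and decodable with probability $1-o(1)$ over
$x\sim P^n$.
\end{enumerate}
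\end{corollary}
\begin{proof}
For (i), take $P$ uniform and $R=n\log q$. For (ii), take $P(1)=p$ and $R=h(p)n$;
every $x$ in the ball has $p^{|x|}(1-p)^{n-|x|}\ge2^{-R}$. For (iii), take
$R=H(P)n+n^{2/3}$ and apply Chebyshev's inequality.
\end{proof}

All three lengths are optimal up to $o(n)$. Parts (i) and (ii) answer
Question~\ref{q:main}, and part (iii) is the version with error studied in
\cite{MM08}.

\paragraph{Why is zero error harder?}
The usual tools for (iii) do not give (i) or (ii), even if we ignore smoothness. A
random hash of a set of size $2^R$ needs about $2R$ bits to avoid all collisions. A
linear map that is injective on the ball of radius $pn$ is the parity-check map of a
code correcting $pn$ adversarial errors, and such codes do not approach the
sphere-packing bound. The standard injections at the optimal rate instead compute the
rank of $x$ in some ordering, and a single edit can change a linear number of bits of
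that rank.

\subsection{List-Decoding Theorem}

Our way around this is to compute a rank only within a very short list. The following
theorem, which is the bulk of the paper, produces the lists.

\begin{theorem}[Short lists]\label{thm:lists}
For every $P$ there is a constant $L_0$ such that, for all sufficiently large $n$ and
all $R\ge0$, there is an $L_0$-smooth map $E_0\colon\Sigma^n\to\zo^{m_0}$ with
$m_0\le R+O(n/\log\log n)$ and
\[
  |E_0^{-1}(y)\cap S_n(R)|\le n\qquad\text{for \emph{every} }y\in\zo^{m_0}.
\]
\end{theorem}

The main result follows because indicator codes make \emph{any} function with a
polynomial range smooth.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order each list $E_0^{-1}(y)\cap S_n(R)$ arbitrarily. Let $i(x)\in\{0,\dots,n-1\}$ be
the rank of $x$ in its list, and set $i(x):=0$ for $x\notin S_n(R)$. Write $i(x)$ as
two digits in base $\lceil\sqrt n\,\rceil$, and append the indicator code of each digit
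to $E_0(x)$. The resulting map is injective on $S_n(R)$. The new part has
$2\lceil\sqrt n\,\rceil$ bits, and any two of its values differ in at most $4$ places,
so the map is $(L_0+4)$-smooth.
\end{proof}

\subsection{Earlier Work and What Remains}

\paragraph{Smooth compression.}
The closest work is \cite{MM08}, and we take from it the principle that nonlinearity
can remove the bias responsible for Gallager's bound. Vatedka and Tchamkerten
\cite{VT20} give codes that support both local decoding and local updates at rate
$H(P)+\varepsilon$, with costs that grow as $\varepsilon\to0$. Wen and Gohari
\cite{WG26} recently studied the same requirement under the name \emph{stable source
coding}, and proved limits on the rate in terms of the stability parameters. On the
combinatorial side, Benjamini, Cohen, and Shinkar \cite{BCS16} gave a bi-Lipschitz
bijection between the cube and a Hamming ball containing half of a cube. We know of no
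earlier result like Corollary~\ref{cor:main}(ii) for any $p<1/2$.

\paragraph{Storing trits.}
Dodis, P\u{a}tra\c{s}cu, and Thorup \cite{DPT10} store $n$ trits in essentially optimal
space, with reads and writes touching $O(1)$ words of $O(\log n)$ bits. Viola
\cite{Vio12} proved that reading a trit with $O(1)$ bit probes forces redundancy
$\Omega(n)$. Our theorem shows that the number of bits \emph{changed} obeys no such
bound. Moreover, for any $b=b(n)\to\infty$ with $b=o(n)$, we may apply
Corollary~\ref{cor:main}(i) to each block of $b$ trits. The redundancy is still $o(n)$,
every operation inspects $O(b)$ bits, and every update flips $O(1)$ of them.

\paragraph{Techniques.}
We use Gallager's layered ensemble of sparse checks \cite{Gal63}. Mosheiff, Resch,
Ron-Zewi, Silas, and Wootters \cite{MRRSW20} showed that this ensemble attains
list-decoding capacity when its density is allowed to grow as the gap to capacity
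shrinks. In Theorem~\ref{thm:lists} the density is fixed. Our selection of
``independent'' strings from a long list follows the pattern of Zyablov and Pinsker
\cite{ZP81}. Indicator codes, including those that first merge many inputs into one
class, appear as Hamming distance encodings in \cite{FGHH25}. We need only the property
in Example~\ref{ex:indicator}.

\paragraph{Limits and open problems.}
Section~\ref{sec:limits} shows that some stored bits must depend on unboundedly many
symbols, that $L$ must depend on the source, and that the entropy can no longer be
reached when the centre of the Hamming ball is known only to the decoder. Our
construction is probabilistic, and for Hamming balls we do not give efficient
algorithms. We do not know whether the redundancy can be reduced to $n^{1-\Omega(1)}$,
or whether every stationary ergodic source has a smooth code at its entropy rate.

\section{Proof Overview}

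The map $E_0$ has the form $x\mapsto A\varphi(x)$, where $A$ is a sparse matrix over
$\mathbb F_2$ and $\varphi(x)=(a(x),u(x))$. Here $a(x)$ is the symbol-by-symbol
indicator code of $x$, and $u(x)$ is a shorter string that we call the \emph{mask}.
Step 1 constructs the mask. Step 2 shows that a random $A$ has short lists.

\paragraph{Notation.}
We write $X\sim P^n$ for a random source string, $|z|$ for Hamming weight, and
$\|\cdot\|$ for the Euclidean norm. Let $\pmin$ and $\pmax$ be the smallest and largest
probabilities in $P$, and set
\[
  \rho_-:=\log(1/\pmax),\qquad \rho_+:=\log(1/\pmin),\qquad
  \tau:=\lceil1/\rho_-\rceil .
\]

\subsection{Step 1: Fair Bits}

To avoid the waste in Example~\ref{ex:syndrome}, we want $\Omega(n)$ mask bits, each of
bias $o(1)$. No function of constantly many trits is unbiased, so the mask bits must
depend on many symbols, while each symbol may affect only a few of them.

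We correct the bias in levels. At level $j$, the remaining error is about $2^{-j}$. A
group of about $2^j$ mask bits shares $O(j)$ fresh source symbols, which select at most
one member of the group to be set to $1$. This is an indicator code, so changing a
symbol changes at most two mask bits. The selection probabilities can be tuned to halve
the error, and the total number of symbols used per mask bit is
$\sum_j O(j)2^{-j}=O(1)$. The mask bits are dependent, but they satisfy a subgaussian
bound, and that is all we will need.

\subsection{Step 2: Short Lists}

Each row of $A$ reads $k$ positions of $a(x)$, for a large constant $k$, and two
positions of $u(x)$. Suppose $x_0,\dots,x_{i-1}$ have the same syndrome. These strings
partition the positions into classes, according to the bits that they show there. We
ask how likely it is that a further string $x$ has the same syndrome too.

Given everything revealed so far, the bits of $\varphi(x)$ are shuffled at random within
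each class. A row then matches with probability about $(1\pm\beta)/2$, where $\beta$ is
the product of the biases of $\varphi(x)$ in the classes that the row reads. We may
assume $a(x)$ is far from constant on the classes, since the minimum distance of $A$
leaves few exceptions. There are then two ways for $\beta$ to be noticeable.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item Almost all of the row's $k$ positions lie in classes where $a(x)$ is nearly
constant. Expansion makes such rows rare.
\item Both mask positions are biased. This contributes a term \emph{quadratic} in the
biases of the mask, with a coefficient that tends to $0$ as $k$ grows.
\end{enumerate}
Both gains are at most a small multiple of the squared distance between the class
averages of $\varphi(x)$ and their expectations under $P^n$. The subgaussian bound says
that strings with a large distance are rare enough to pay for the gain. So each
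additional string in a list costs almost the full redundancy of the code, and a union
bound excludes long lists.

\section{Fair Bits from Indicator Codes}\label{sec:mask}

Call a random vector $V\in\zo^I$ a \emph{union of choices} if it is the indicator
vector of $\{C_1,\dots,C_s\}\cap I$, where $C_1,\dots,C_s$ are independent random
variables with values in $I\cup\{\bot\}$. For instance, let
$a(x)\in\zo^{[n]\times\Sigma}$ be the indicator vector of $\{(i,x_i):i\in[n]\}$. Then
$a(X)$ is a union of choices.

\begin{lemma}[Mask]\label{lem:mask}
For every $1\le\ell\le n/(12\tau)$ there is a $2$-smooth map
$u\colon\Sigma^n\to\zo^\ell$ such that $u(X)$ is a union of choices and
$|\bE(-1)^{u_c(X)}|\le1/\ell$ for every $c\in[\ell]$.
\end{lemma}
\begin{proof}
For each level $j=1,\dots,\lfloor\log\ell\rfloor+1$, split $[\ell]$ into
$\lceil\ell/2^{j-1}\rceil\le4\ell/2^j$ groups of size at most $2^{j-1}$. Give each
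group its own set of $\tau(j+1)$ source positions. There are enough positions, since
\[
  \sum_{j\ge1}\tau(j+1)\cdot4\ell\,2^{-j}=12\tau\ell\le n .
\]
Each possible word on the positions of a level-$j$ group has probability at most
$\pmax^{\tau(j+1)}\le2^{-j-1}$. We will assign disjoint sets of words to the members of
the group. The group \emph{selects} the member to which its word is assigned, if there
is one, and $u_c(x):=1$ iff $c$ is selected at some level. Then $u(X)$ is a union of
choices. A change of one symbol affects only one group's selection, so $u$ is
$2$-smooth.

Let $z_j(c)$ be the probability that $c$ is not selected at any of the levels
$1,\dots,j$. We assign the words so that
\begin{equation}\label{eq:invariant}
  \tfrac12\le z_j(c)\le\tfrac12+2^{-j-1},
\end{equation}
which holds for $z_0(c)=1$. At level $j$, give $c$ the target
$g_c:=1-1/(2z_{j-1}(c))\in[0,2^{1-j}]$. The targets in a group sum to at most $1$. Hand
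out the words one at a time, moving on to the next member whenever the next word would
take the current member above its target. If the words run out, all targets have been
met exactly. In any case, $c$ receives a total probability
$g'_c\in[g_c-2^{-j-1},g_c]$. By independence, $z_j(c)=z_{j-1}(c)(1-g'_c)$. Since
$z_{j-1}(c)(1-g_c)=1/2$, this gives \eqref{eq:invariant}.

At the last level $2^j>\ell$, so $\bE(-1)^{u_c(X)}=2z_j(c)-1\in[0,1/\ell]$.
\end{proof}

The next lemma is an instance of negative association \cite{JP83}. We include the short
proof.

\begin{lemma}\label{lem:choices}
If $V$ is a union of choices, then
$\bE\exp\langle\lambda,V-\bE V\rangle\le\exp(\|\lambda\|^2/4)$ for all
$\lambda\in\bR^I$.
\end{lemma}
\begin{proof}
Suppose first that the entries of $\lambda$ are all nonnegative or all nonpositive.
Consider one choice $C_b$, write $\pi_c:=\bP[C_b=c]$, and condition on the set $U$ of
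elements contributed by the other choices. The numbers $\pi_c(e^{\lambda_c}-1)$ have a
common sign and are at least $-1$, so
\[
  1+\sum_{c\notin U}\pi_c(e^{\lambda_c}-1)
  \le\prod_{c\notin U}\bigl(1+\pi_c(e^{\lambda_c}-1)\bigr).
\]
Hence $\bE\exp\langle\lambda,V\rangle$ does not decrease if we replace $C_b$ by a random
set containing each $c$ independently with probability $\pi_c$. The replacement also
preserves $\bE V$. After replacing every choice in turn, the coordinates of $V$ are
independent, and Hoeffding's lemma gives the bound $\exp(\|\lambda\|^2/8)$.

In general, write $\lambda=\lambda^++\lambda^-$ as the sum of its positive and negative
entries. By Cauchy--Schwarz, the expectation is at most
$\exp(\|2\lambda^+\|^2/16+\|2\lambda^-\|^2/16)=\exp(\|\lambda\|^2/4)$.
\end{proof}

Define $\varphi(x):=(a(x),u(x))$. We call the $N:=qn$ coordinates of $a(x)$ the
\emph{symbol positions}, and the $\ell$ coordinates of $u(x)$ the \emph{mask
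positions}. Subscripts $a$ and $u$ denote the two parts of a vector. Let
\[
  \psi(x):=\mathbf 1-2\varphi(x)\in\{\pm1\}^{N+\ell},\qquad
  w(x):=\psi(x)-\bE\psi(X).
\]
For a partition of the positions into classes, the \emph{averaging operator} $\Pi$
replaces each coordinate of a vector by the average over its class. It is an orthogonal
projection.

\begin{lemma}[Class averages]\label{lem:averages}
If $\Pi$ is the averaging operator of a partition into $J$ classes, then
\[
  \sum_{x\in S_n(R)}\exp\bigl(\|\Pi w(x)\|^2/16\bigr)\le2^{R+J/2}.
\]
\end{lemma}
\begin{proof}
Apply Cauchy--Schwarz to separate the two parts of $w(X)$, and then
Lemma~\ref{lem:choices} to each part. This gives
$\bE\exp\langle\lambda,w(X)\rangle\le\exp(2\|\lambda\|^2)$ for every $\lambda$. Let $g$
be an independent standard Gaussian vector in the $J$-dimensional range of $\Pi$. Then
\[
  \bE_X\exp\bigl(\|\Pi w(X)\|^2/16\bigr)
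  =\bE_g\bE_X\exp\bigl(\langle g,w(X)\rangle/\sqrt8\bigr)
  \le\bE_g\exp(\|g\|^2/4)=2^{J/2}.
\]
The lemma follows because $1\le2^RP^n(x)$ for every $x\in S_n(R)$.
\end{proof}

\section{Short Lists}\label{sec:lists}

In this section we prove Theorem~\ref{thm:lists}. We first fix the constants. Choose
$\delta\in(0,1/4]$ so small that
\begin{equation}\label{eq:delta}
  2q\cdot h(2\delta)\le\rho_-/80,
\end{equation}
and put $\theta:=\min\{\delta,\pmin\}$ and $\eta:=\theta^2/16$. Next let
$k\ge24q\tau$ be a sufficiently large integer, depending only on $P$, and put
$\kappa:=\lceil\sqrt k\,\rceil$. Finally, let $n$ be sufficiently large.

We may assume that $k$ divides $n$. Indeed, the last $n\bmod k$ symbols can be stored
with the indicator code, and deleting them only increases the probability of a string.
We may also assume $\rho_-n\le R\le\rho_+n$, since $S_n(R)$ is empty below this range
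and equals $\Sigma^n$ at its upper end. Define
\[
  r:=N/k,\qquad \ell:=2r,\qquad t:=\lfloor\log\log n\rfloor,\qquad
  M:=\lceil(1+2/t)R\rceil,\qquad d:=\lceil M/r\rceil .
\]
Then $\ell\le n/(12\tau)$, so Lemma~\ref{lem:mask} supplies a mask of length $\ell$.
Also
\begin{equation}\label{eq:d}
  \rho_-n\le M\le2\rho_+n,\qquad \rho_-k/q\le d\le2\rho_+k/q+1 .
\end{equation}
Since $d=O(k)$, taking $k$ large ensures that
\begin{equation}\label{eq:kappa}
  d\,(1-\theta)^\kappa\le1/16 .
\end{equation}

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{\slshape Random check matrix $A\in\mathbb F_2^{M\times(N+\ell)}$:}
\begin{enumerate}[leftmargin=1.5em,itemsep=0.2em]
\item A \emph{layer} consists of $r$ rows. Each row has $k$ symbol slots and $2$ mask
slots.
\item Fill the $N$ symbol slots with the symbol positions, and the $\ell$ mask slots
with the mask positions, using two independent uniformly random bijections. A row
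computes the parity of the bits at the positions in its slots.
\item Take $d$ independent layers and keep the first $M$ rows. At least $d-1$ layers
are kept in full.
\end{enumerate}}}
\end{center}

We set $E_0(x):=A\varphi(x)$. Changing one symbol changes at most $4$ bits of
$\varphi(x)$, and every position belongs to at most $d$ rows. So $E_0$ is $4d$-smooth,
and its length is $M=R+O(n/\log\log n)$. It remains to find an $A$ whose lists are
short.

We need two standard properties of sparse random matrices. Their proofs are deferred to
Sections~\ref{sec:distance} and~\ref{sec:expansion}.

\begin{lemma}[Distance]\label{lem:distance}
With probability at least $14/15-o(1)$, we have $Az\ne0$ for every $z=(z_a,z_u)$ with
$0<|z_a|\le2\delta N$ and $|z_u|\le|z_a|$.
\end{lemma}

For a set $F$ of symbol positions, call a row \emph{$F$-crowded} if fewer than $\kappa$
of its symbol slots hold positions outside $F$. Call $A$ \emph{expanding} if, for every
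$F$ with $|F|\le(1-\delta)N$, at most $\eta|F|$ rows are $F$-crowded.

\begin{lemma}[Expansion]\label{lem:expansion}
The matrix $A$ is expanding with probability at least $14/15$.
\end{lemma}

The main step concerns sequences in which each string is far from anything that the
earlier strings could describe.

\begin{definition}[Chains]
Given strings $x_0,\dots,x_{i-1}$, let $\cC_i$ be the following partition of the
positions. Two positions are in the same class iff they are of the same kind (symbol or
mask) and each of $\varphi(x_0),\dots,\varphi(x_{i-1})$ has equal bits at the two
positions. A string $x$ is \emph{new} for $x_0,\dots,x_{i-1}$ if $a(x)$ has distance
more than $\delta N$ from every word in $\zo^N$ that is constant on each symbol class
of $\cC_i$.

A \emph{chain} is a sequence $x_0,\dots,x_t\in S_n(R)$ in which each $x_i$, $i\ge1$, is
new for $x_0,\dots,x_{i-1}$. It \emph{collides} if $E_0(x_0)=\dots=E_0(x_t)$.
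\end{definition}

\begin{lemma}[No colliding chains]\label{lem:chains}
The probability that $A$ is expanding and some chain collides is $o(1)$.
\end{lemma}

We prove Lemma~\ref{lem:chains} in Section~\ref{sec:chains}. First we deduce the
theorem.

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
By the three lemmas, there is a matrix $A$ that satisfies the conclusion of
Lemma~\ref{lem:distance} and has no colliding chain. Let
$\Lambda=E_0^{-1}(y)\cap S_n(R)$ be a nonempty list. Start with any $x_0\in\Lambda$, and
keep appending new strings from $\Lambda$ for as long as possible. The process stops at
a sequence $x_0,\dots,x_{i-1}$ with $i\le t$.

The partition $\cC_i$ has at most $2^t$ symbol classes, so at most $2^{2^t}\le n$ words
are constant on them. For each $x\in\Lambda$, the word $a(x)$ is within distance
$\delta N$ of one of these words. Suppose two distinct $x,x'\in\Lambda$ are close to the
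same word, and let $z:=\varphi(x)\oplus\varphi(x')$. Then $Az=0$ and
$0<|z_a|\le2\delta N$. Since $u$ is $2$-smooth, we also have
$|z_u|\le2\dist(x,x')=|z_a|$. This contradicts the choice of $A$. Hence
$|\Lambda|\le n$.
\end{proof}

\subsection{Chains do not Collide}\label{sec:chains}

We will compare random arrangements with independent bits using the following fact.

\begin{fact}\label{fact:shuffle}
An event has probability at most $s+1$ times larger under a uniformly random $s$-bit
string of weight $v$ than under $s$ independent bits of mean $v/s$.
\end{fact}
\begin{proof}
The first distribution is the second conditioned on having weight $v$. This is a most
likely weight, so it has probability at least $1/(s+1)$.
\end{proof}

Fix a chain $x_0,\dots,x_t$. For $1\le i\le t$, let $\Pi_i$ be the averaging operator of
$\cC_i$. The number of classes is at most $2^{t+1}\le J:=2\log n$. Let $\cF_i$ record,
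for every slot of every layer, which class of $\cC_i$ the position in that slot belongs
to. Since $\cC_{i+1}$ refines $\cC_i$, the record $\cF_{i+1}$ determines $\cF_i$. The
record $\cF_i$ also determines $E_0(x_0),\dots,E_0(x_{i-1})$.

Let $b:=\Pi_i\psi(x_i)$ be the vector of class biases of $x_i$. Define the set of
\emph{frozen} symbol positions by
\[
  F_i:=\{\text{symbol positions }j:|b_j|>1-\theta\}.
\]

\begin{claim}\label{claim:frozen}
We have $|F_i|\le(1-\delta)N$ and $\theta^2|F_i|\le\|(\Pi_iw(x_i))_a\|^2$.
\end{claim}
\begin{proof}[Proof of claim]
Consider the word that takes the majority value of $a(x_i)$ on each symbol class. Its
distance from $a(x_i)$ is $\sum_j(1-|b_j|)/2$, where $j$ ranges over the symbol
positions. As $x_i$ is new,
\[
  \delta N<\sum_j\frac{1-|b_j|}2\le\frac{\theta N}2+\frac{N-|F_i|}2 .
\]
Since $\theta\le\delta$, the first bound follows.

For the second bound, every symbol coordinate of $\bE\psi(X)$ equals $1-2P(\sigma)$ for
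some $\sigma\in\Sigma$. Its absolute value is therefore at most
$1-2\pmin\le1-2\theta$, and the same is true after averaging over classes. So each
frozen position contributes at least $\theta^2$ to $\|(\Pi_iw(x_i))_a\|^2$.
\end{proof}

Let $G_i$ be the event that at most $\eta|F_i|$ rows are $F_i$-crowded. By the claim,
$G_i$ holds whenever $A$ is expanding. Since $F_i$ is a union of classes of $\cC_i$, the
record $\cF_i$ determines whether $G_i$ holds. This lets us use expansion after
conditioning, however unusual the conditioning may be.

\begin{claim}\label{claim:step}
For every value of $\cF_i$ for which $G_i$ holds,
\[
  \bP\bigl[E_0(x_i)=E_0(x_0)\bigm|\cF_i\bigr]\le p_i:=
  (N+1)^{dJ}\,2^{-M}\exp\bigl(1+\|\Pi_iw(x_i)\|^2/16\bigr).
\]
\end{claim}
\begin{proof}[Proof of claim]
Given $\cF_i$, the positions of each class are placed uniformly at random in the slots
recorded for that class, independently across classes and layers. The syndrome
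$E_0(x_0)$ is fixed. Apply Fact~\ref{fact:shuffle} to each class in each layer. At the
cost of a factor $(N+1)^{dJ}$, we may pretend that the bits of $\varphi(x_i)$ in the
slots are independent, each with the frequency of its class.

For a row $e$, let $\beta_e$ be the product of $|b_j|$ over the $k+2$ positions $j$ in
its slots. This number is determined by $\cF_i$. With independent bits, row $e$ has any
prescribed parity with probability at most $(1+\beta_e)/2$, and the rows are
independent. So the probability in the claim is at most
$(N+1)^{dJ}2^{-M}\exp(\sum_e\beta_e)$.

It remains to bound $\sum_e\beta_e$. The crowded rows contribute at most
\[
  \eta|F_i|\le\|(\Pi_iw(x_i))_a\|^2/16,
\]
by $G_i$ and Claim~\ref{claim:frozen}. Any other row has at least $\kappa$ symbol
positions that are not frozen. If its mask positions are $c$ and $c'$, then
\[
  \beta_e\le(1-\theta)^\kappa|b_cb_{c'}|\le(1-\theta)^\kappa(b_c^2+b_{c'}^2)/2 .
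\]
Each mask position lies in at most $d$ rows, so by \eqref{eq:kappa} these rows
contribute at most $\|b_u\|^2/32$ in total. Finally,
$b_u=(\Pi_iw(x_i))_u+(\Pi_i\bE\psi(X))_u$. No class contains positions of both kinds, so
Lemma~\ref{lem:mask} bounds the squared norm of the second term by $1/\ell$. Therefore
\[
  \|b_u\|^2/32\le\|(\Pi_iw(x_i))_u\|^2/16+1 .
\]
Adding the two contributions gives $\sum_e\beta_e\le1+\|\Pi_iw(x_i)\|^2/16$.
\end{proof}

We can now finish the proof of Lemma~\ref{lem:chains}.

\begin{proof}[Proof of Lemma~\ref{lem:chains}]
Fix a chain. The events $G_1,\dots,G_i$, and the events $E_0(x_j)=E_0(x_0)$ for $j<i$,
are all determined by $\cF_i$. Apply Claim~\ref{claim:step} for $i=t,t-1,\dots,1$ to get
\[
  \bP[A\text{ is expanding and the chain collides}]\le p_1p_2\dotsm p_t .
\]
Here $p_i$ depends only on $x_0,\dots,x_i$, and $\Pi_i$ depends only on
$x_0,\dots,x_{i-1}$. For any fixed $x_0,\dots,x_{i-1}$, Lemma~\ref{lem:averages} gives
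\[
  \sum_{x_i\in S_n(R)}p_i\le e\,(N+1)^{dJ}\,2^{J/2}\,2^{R-M}
  \le2^{-2R/t+O(\log^2n)} .
\]
Sum over $x_t$, then over $x_{t-1}$, and so on. There are at most $2^R$ choices of
$x_0$, so the union bound over all chains is at most
\[
  2^R\cdot2^{-2R+O(t\log^2n)}=o(1),
\]
because $R\ge\rho_-n$.
\end{proof}

\subsection{Distance}\label{sec:distance}

\begin{proof}[Proof of Lemma~\ref{lem:distance}]
Fix $z$ as in the lemma and write $v:=|z_a|\le N/2$. Condition on the placement of the
mask positions. In each layer, the event $Az=0$ then prescribes the parity of $z_a$ in
every row that is kept. The set $T$ of rows where this parity must be odd has size at
most $|z_u|\le v$.

\emph{Small weights: $v\le r/32$.} In a layer that is kept in full, place the $v$ ones
of $z_a$ one at a time. Call a one \emph{unlucky} if it lands in a row of $T$, or in a
row that already contains a one. Given the earlier placements, this has probability at
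most $2vk/(N-v)\le4v/r$. If every row outside $T$ ends up with even parity, then at
least $v/2$ of the ones are unlucky. So the layer has the prescribed parities with
probability at most
\[
  2^v(4v/r)^{v/2}=y^{v/2},\qquad\text{where }y:=16v/r\le1/2 .
\]
Since $\ell\le N$, there are at most $(eN/v)^{2v}=(16ek/y)^{2v}$ vectors $z$ with this
value of $v$. The probability that one of them satisfies $Az=0$ is at most
\[
  \Bigl((16ek)^2\,y^{(d-1)/2-2}\Bigr)^v
  \le\Bigl((16ek)^2\,2^{-(d-5)/2}\Bigr)^v\le16^{-v}
\]
for large $k$, because $d\ge\rho_-k/q$. These bounds sum to at most $1/15$.

\emph{Large weights: $v>r/32$.} Apply Fact~\ref{fact:shuffle} in each layer, and use
$0\le(1-2v/N)^k\le e^{-2v/r}\le e^{-1/16}$. We obtain
\[
  \bP[Az=0]\le(N+1)^d\Bigl(\frac{1+e^{-1/16}}2\Bigr)^M
  \le(N+1)^d\,2^{-\rho_-n/40}.
\]
By \eqref{eq:delta}, the total number of vectors $z$ is at most
$2^{2h(2\delta)N}\le2^{\rho_-n/80}$. So this range contributes $o(1)$.
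\end{proof}

\subsection{Expansion}\label{sec:expansion}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
No row is $\emptyset$-crowded. Fix $1\le f\le(1-\delta)N$, and put $y:=f/N$ and
$g:=\lfloor\eta f\rfloor+1>\eta f$. For a fixed set $F$ of size $f$, any $s$ specified
symbol slots all hold positions of $F$ with probability at most $y^s$. A crowded row has
$k-\kappa$ such slots, which can be specified in at most $k^\kappa$ ways. So $g$
specified rows are all $F$-crowded with probability at most $(k^\kappa y^{k-\kappa})^g$.

There are at most $(e/y)^f\le(e/y)^{g/\eta}$ choices of $F$. By \eqref{eq:d}, there are
at most $(eM/g)^g\le(2e\rho_+/(\eta y))^g$ choices of the rows. The probability that
expansion fails for some set of size $f$ is therefore at most
\[
  \Bigl(e^{1/\eta}\cdot\frac{2e\rho_+}{\eta}\cdot k^\kappa\cdot
  y^{\,k-\kappa-1/\eta-1}\Bigr)^g .
\]
We have $y\le1-\delta$ and $k^\kappa=2^{o(k)}$, while $\delta$ and $\eta$ do not depend
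on $k$. For large $k$, the expression in parentheses is thus at most $16^{-1/\eta}$ for
all $f$. The failure probability for size $f$ is then at most $16^{-f}$, and these
bounds sum to at most $1/15$.
\end{proof}

\section{Limits of Smooth Compression}\label{sec:limits}

We end with three restrictions on how far Theorem~\ref{thm:main} can be strengthened.
First, the unbounded number of levels in the mask reflects a real obstacle.

\begin{proposition}
Suppose $E\colon\{0,1,2\}^n\to\zo^m$ is injective and each output bit depends on at most
$K$ trits. Then $m\ge(1+c_K)\,n\log3$, where $c_K>0$ depends only on $K$.
\end{proposition}
\begin{proof}
For uniform $X$, each output bit equals $1$ with a probability that is a multiple of
$3^{-K}$. This probability differs from $1/2$ by at least $3^{-K}/2$. Hence
$n\log3=H(E(X))\le m\cdot h(1/2-3^{-K}/2)$.
\end{proof}

Second, the smoothness constant cannot be independent of the source, even for binary
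strings.

\begin{proposition}
Any $L$-smooth family of encodings as in Corollary~\ref{cor:main}(ii) has
$L\ge h(p)/(2p)\ge\frac12\log(1/p)$.
\end{proposition}
\begin{proof}
The image of the ball has $2^{h(p)n-o(n)}=2^{m-o(m)}$ elements, all within distance
$Lpn$ of the image of $0^n$. A ball in $\zo^m$ of this size has radius at least
$(1/2-o(1))m$.
\end{proof}

Third, the encoder must know the centre of the ball. Suppose instead that $X\in\zo^n$ is
uniform and the decoder holds a copy $Y$ in which each bit has been flipped
independently with probability $p$. Unrestricted encoders need $h(p)n+o(n)$ bits. In
this setting, Gallager's bound extends to all smooth encoders, linear or not.

\begin{proposition}
Fix $L$ and $p\in(0,1/2)$. Suppose the maps $E\colon\zo^n\to\zo^{m}$ are $L$-smooth, and
$X$ can be recovered from $(E(X),Y)$ with probability $1-o(1)$. Then
\[
  \liminf_{n\to\infty}\frac mn\ge h(p)\Bigl(1+\tfrac12(1-2p)^{2L/h(p)}\Bigr).
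\]
\end{proposition}
\begin{proof}
Fano's inequality gives $H(E(X)\mid Y)\ge h(p)n-o(n)$. In particular,
$m\ge h(p)n-o(n)$. Let $f_j:=(-1)^{E_j}$, and let $I_j:=\sum_S|S|\,\hat f_j(S)^2$ be its
total influence. (See \cite{OD14} for the standard Fourier identities used here.) The
sum $\sum_jI_j$ equals $n$ times the expected number of output bits changed by a random
flip, so it is at most $Ln$.

Using $h((1+s)/2)\le1-s^2/2$ and then Jensen's inequality,
\[
  H(E_j(X)\mid Y)\le1-\tfrac12\,\bE\bigl[\bE[f_j(X)\mid Y]^2\bigr]
  =1-\tfrac12\sum_S(1-2p)^{2|S|}\hat f_j(S)^2\le1-\tfrac12(1-2p)^{2I_j}.
\]
Sum over $j$ and apply Jensen's inequality again:
\[
  h(p)n-o(n)\le m\Bigl(1-\tfrac12(1-2p)^{2Ln/m}\Bigr)
  \le m\Bigl(1-\tfrac12(1-2p)^{2L/h(p)}+o(1)\Bigr).
\]
The proposition follows from $1/(1-c)\ge1+c$.
\end{proof}

\end{document}
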